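\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\nc}{{\operatorname{nc}}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}
\title{Desingularization up to normal crossings\\ by comparing two orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

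\subsection{Leaving normal crossings alone}
Normal crossings are singularities one is usually content to keep. It is natural to ask for a desingularization which removes all the others and does not touch these.

Let $X$ be a variety of pure dimension $d$ over a perfect field $F$. Varieties are reduced but may be reducible. A point $p\in X$ is an \emph{$\nc(k)$-point} if an \'etale neighborhood of $p$ is a hypersurface $x_1\cdots x_k=0$ in a smooth variety, with $x_1,\ldots,x_k$ part of a regular system of parameters at $p$. When $F=\overline F$ and $p$ is closed, this is equivalent, by \cite[Corollary 2.6]{Artin}, to
$$\widehat\cO_{X,p}\simeq F[[x_1,\ldots,x_{d+1}]]/(x_1\cdots x_k).$$
These points, for all $k\geq1$, form the \emph{normal crossings locus} $X^\nc$. It is open, and its formation commutes with passing to $\overline F$ and with smooth morphisms,\footnote{To descend the property from $X\times\bbA^m$ at $(p,0)$ to $X$ at $p$, factor an equation $f(x)$ of $X$ in $F[[x,t]]$ into $k$ series with independent linear terms. These terms divide the leading form of $f$, so they do not involve $t$. Now put $t=0$.} so it is defined for stacks too. An \emph{NC-preserving resolution} is a proper birational morphism $X'\to X$ which is an isomorphism over $X^\nc$ and has $(X')^\nc=X'$.

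\subsection{Pinch points call for stacks}
Koll\'ar \cite[\S8]{Kollar} observed that for Whitney's umbrella $x^2=y^2z$ one cannot take $X'$ to be a variety, because the two branches along the $z$-axis are exchanged by a loop around the origin.

The remedy is to allow \emph{weighted blowups}. These are the stacks
$$[(\Spec_X\cA\setminus V(\cA_{>0}))/\GG_m]\longrightarrow X,$$
where $\cA=\bigoplus_{m\ge0}\cI_m$ is a finitely generated algebra given by ideals $\cO_X=\cI_0\supset\cI_1\supset\cdots$, called the \emph{center}. Such a morphism is proper, and is an isomorphism away from the support $V(\cI_1)$ of the center.

\subsection{The theorem in characteristic 0}
The purpose of this note is to give a short proof of the following result, which is \cite[Theorem 1.3.1]{AT}.

\begin{theorem}[Belotto da Silva--Bierstone \cite{BB}, W{\l}odarczyk \cite{Wlo}, see also \cite{AT,BBB}]\label{Th:main}
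Every variety $X$ of pure dimension over a field of characteristic $0$ has an NC-preserving resolution $X'\to X$ by a Deligne--Mumford stack. It is a composition of weighted blowups, and its formation commutes with smooth morphisms.
\end{theorem}

Like the earlier proofs, ours starts from ordinary weighted resolution, due to Abramovich, Temkin and W{\l}odarczyk \cite{ATW} and to McQuillan \cite{McQ}. That algorithm repeatedly blows up the maximal locus of an invariant, and it destroys normal crossings along with everything else. To spare them one must show that \emph{a limit of normal crossings points, at which the invariant does not jump, is a normal crossings point}. This is where the difficulty lies.

The earlier proofs meet it by constructing the branches of $X$ along a level set of the invariant. Belotto da Silva, Bernard and Bierstone \cite{BBB}, shortening \cite{BB}, combine a splitting theorem for Weierstrass polynomials, over an uncountable algebraically closed field, with purity of the branch locus. W{\l}odarczyk \cite{Wlo} splits the leading form on a Galois cover, analyzes its ramification, and lifts the factorization. Abramovich and Temkin \cite{AT} split the normal cone on an \'etale cover, blow up the level set, apply induction on $k$ to the blowup, and recover the branches from its normalization.

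\subsection{Two orbits in place of $k$ branches}
We construct no branches along the level set. Let $w$ be a limit point as above. It is easy to see that the tangent cone at $w$ is normal crossings. So normal crossings degenerate to the singularity at $w$, and the singularity at $w$ degenerates, by rescaling, back to normal crossings. On jets of any fixed order, this gives two orbits of an algebraic group, each in the closure of the other. Such orbits are equal.

Section \ref{Sec:orbits} writes this argument out. It uses no covers, no blowups and no induction on $k$, and it does not need the level set to be smooth. Section \ref{Sec:zero} deduces Theorem \ref{Th:main}, directly in any codimension.

\subsection{Characteristic 2}
Section \ref{Sec:orbits} is valid in all characteristics, but Theorem \ref{Th:main} is not:

\begin{theorem}[{Abramovich--Temkin \cite[Theorem 1.4.1(2)]{AT}}]\label{Th:two}
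A surface with a pinch point, over an algebraically closed field of characteristic $2$, has no NC-preserving resolution by a composition of weighted blowups.
\end{theorem}

As a complement, independent of the rest, Section \ref{Sec:two} proves this by following a single arc.

\section{A tale of two orbits}\label{Sec:orbits}

In this section $F$ is algebraically closed, of any characteristic, and points are closed.

\subsection{Singularities which deform to their tangent cones}

\subsubsection{Notation}
Let $R=F[[x_1,\ldots,x_n]]$, with maximal ideal $\fm$. For $g,h\in\fm$ write $g\sim h$ if $g=u\,\varphi(h)$ for a unit $u$ and an $F$-automorphism $\varphi$ of $R$. Equivalently, $R/(g)\simeq R/(h)$ as $F$-algebras. The \emph{leading form} of a nonzero series is its nonzero homogeneous part of least degree.

Let $X=V(f)$ be a hypersurface in a smooth variety $Y$, and let $w\in X$. Shrinking $Y$ around $w$, choose \'etale coordinates $y_1,\ldots,y_n$. For $p\in Y$ let $f_p\in R$ be the Taylor expansion of $f$ in the parameters $x_i=y_i-y_i(p)$. Each coefficient of $f_p$ is a regular function of $p$, namely a Hasse derivative of $f$.

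\begin{lemma}\label{Lem:orbits}
Let $h$ be the leading form of $f_w$. If $w$ lies in the closure of the set $\{p\in X: f_p\sim h\}$, then $f_w\sim h$.
\end{lemma}

We use two basic facts on algebraic groups: an orbit is open in its closure, and the image of a homomorphism is closed \cite[I.1.8 and I.1.4]{Borel}.

\begin{proof}
\emph{We first work modulo $\fm^N$.} The algebraic group $G_N=(R/\fm^N)^\times\rtimes\Aut_F(R/\fm^N)$ acts on the finite-dimensional space $R/\fm^N$ by $(u,\varphi)\cdot g=u\,\varphi(g)$. The map $p\mapsto f_p\bmod\fm^N$ is a morphism, so the hypothesis gives
$$f_w\in\overline{G_N\cdot h}.$$
Let $k=\deg h$. The family $\lambda^{-k}f_w(\lambda x)=h+\lambda(\cdots)$ lies in the orbit of $f_w$ for $\lambda\neq0$, so
$$h\in\overline{G_N\cdot f_w}.$$
The two orbits therefore have the same closure. Both are open and dense in it, so they meet, and hence coincide.

\emph{We let $N$ grow.} We have shown that $T_N=\{\gamma\in G_N:\gamma\cdot h=f_w\}$ is nonempty, so it is a coset of the stabilizer of $h$. For $M\geq N$ the image of $T_M$ in $G_N$ is then a coset of a closed subgroup. These closed sets decrease with $M$, so they stabilize at a nonempty set $T'_N\subset T_N$. The map $T'_{N+1}\to T'_N$ is onto, since both sets are images of $T_M$ for large $M$. We can thus choose a compatible sequence of elements of the $T'_N$. Its limit is a pair $(u,\varphi)$ with $u\,\varphi(h)=f_w$.
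\end{proof}

\subsection{Limits of normal crossings points}

\subsubsection{Counting variables}
The \emph{order} of a nonzero ideal $I\subset\fm$ is the largest $k$ with $I\subset\fm^k$. Following Hironaka, let $\tau(I)$ be the least number of linear forms in which the degree-$k$ parts of all elements of $I$ can be written as polynomials. For a principal ideal $(g)$ we write $\tau(g)$. If the leading form of $g$ is a product of linear forms, then $\tau(g)$ is the dimension of their span, by unique factorization. In particular, at an $\nc(k)$-point $p$ the series $f_p$ has order $k$ and $\tau(f_p)=k$.

\begin{proposition}\label{Prop:limit}
Suppose that $w$ lies in the closure of the set of $\nc(k)$-points of $X$, that $f_w$ has order $k$, and that $\tau(f_w)=k$. Then $w$ is an $\nc(k)$-point.
\end{proposition}

\begin{proof}
Among forms of degree $k$, the products of linear forms make up a closed set: it is the cone over the image of the projective variety $(\PP^{n-1})^k$ under multiplication. The degree-$k$ part of $f_p$ lies in this set at every $\nc(k)$-point $p$, hence also at $w$. So the leading form of $f_w$ is a product $h=\ell_1\cdots\ell_k$. The factors are independent because $\tau(f_w)=k$. Thus $h\sim x_1\cdots x_k\sim f_p$ at every $\nc(k)$-point $p$, and Lemma \ref{Lem:orbits} gives $f_w\sim x_1\cdots x_k$.
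\end{proof}

\subsubsection{Sources of the argument}
The identification of the tangent cone at $w$ is also a step in \cite{AT,BBB,Wlo}. Lemma \ref{Lem:orbits} replaces the remaining steps, and its ingredients are classical. The groups $G_N$ are versions of Mather's contact groups on jets \cite{Mather}. Orbits of jets have long been used to study loci of constant singularity type, see for instance \cite{HM}. The passage to the limit is the usual Mittag-Leffler argument; see \cite{vdD} for related results.

\section{Characteristic 0}\label{Sec:zero}

Now $F$ is any field of characteristic $0$, and $X$ is a reduced Deligne--Mumford stack of finite type over $F$ and of pure dimension $d$. We prove Theorem \ref{Th:main} in this generality.

\subsection{Ordinary weighted resolution}

\subsubsection{The invariant}
Suppose first that $X$ is closed, of codimension $c\geq1$, in a smooth Deligne--Mumford stack $Y$ of dimension $n$. The invariant $\inv$ of \cite{ATW} is a function on the points of $X$, unaffected by \'etale localization and by passing to $\overline F$. At a closed point $p$ of a variety over $\overline F$ it is described as follows; see \cite[\S5]{ATW}, or \cite{Brais} for another account.

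Call a sequence $a_1\leq\cdots\leq a_n$ in $\QQ_{>0}\cup\{\infty\}$ \emph{admissible} if there are regular parameters $x_1,\ldots,x_n$ at $p$ such that every monomial $x^\alpha$ in the expansion of every element of the ideal $\cI_{X,p}$ satisfies
\begin{equation}\label{Eq:adm}
\alpha_1/a_1+\cdots+\alpha_n/a_n\geq1.
\end{equation}
Then $\inv(p)$ is the lexicographically largest admissible sequence. Sequences which differ only by trailing entries $\infty$ are identified.

The following is all we take from the theory of resolution.

\begin{theorem}[{\cite[Theorem 1.1.1, \S5 and \S8.1]{ATW}}]\label{Th:ATW}\hfill
\begin{enumerate}
\item The function $\inv$ is upper semicontinuous, has values in a well-ordered set depending only on $n$, and commutes with smooth morphisms $Y_1\to Y$.
\item If $X$ is singular, there is a weighted blowup of $Y$ whose center is supported on the maximal locus of $\inv$, whose source is a smooth Deligne--Mumford stack, and for which the proper transform of $X$ has strictly smaller maximal invariant. The center commutes with smooth morphisms whose image meets the maximal locus.
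\item Replacing $Y$ by $Y\times\bbA^1\supset Y\times\{0\}$ puts an entry $1$ in front of $\inv$, and does not change the restriction of the center to $X$.
\end{enumerate}
\end{theorem}

\subsubsection{Forgetting the embedding}\label{Sec:intrinsic}
A general $X$ has such embeddings \'etale locally, for a fixed large $c$. Any two embeddings of the same codimension are \'etale locally isomorphic. So, as in \cite[\S8.1]{ATW}, the invariant and the restricted center descend to $X$. By (3), changing $c$ affects neither this center nor the comparison of invariants at two points. We call the resulting weighted blowup of $X$ its \emph{standard blowup}. It again embeds locally in codimension $c$, and we keep $c$ fixed along a sequence of blowups. A smooth morphism to $X$ is locally \'etale over some $X\times\bbA^m$, so the compatibilities in (1) and (2) hold for smooth morphisms to $X$.

\subsection{Sparing the normal crossings locus}
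We prove the following in Section \ref{Sec:closed}. For hypersurfaces it is \cite[Proposition 3.1.6]{AT}.

\begin{proposition}\label{Prop:closed}
For every level set $W_K=\{p\in X:\inv(p)=K\}$, the subset $W_K\cap X^\nc$ is closed in $W_K$.
\end{proposition}

The deduction of the theorem follows \cite[Theorem 3.1.4]{AT} and the resolution principle of \cite{Wlo}.

\begin{proof}[Proof of Theorem \ref{Th:main}]
\emph{We choose the center.} Suppose $X\neq X^\nc$, and let $K$ be the maximum of $\inv$ on $X\setminus X^\nc$. The closed set $\{\inv\geq K\}$ is the disjoint union of
$$Z=\{p\notin X^\nc:\inv(p)=K\}\qquad\text{and}\qquad B=\{p\in X^\nc:\inv(p)\geq K\}.$$
The set $Z$ is closed because $X^\nc$ is open. The set $B$ is closed too. Indeed, near a point of $Z$ we have $\inv\leq K$, so there $B$ agrees with $W_K\cap X^\nc$, whose closure misses $Z$ by Proposition \ref{Prop:closed}.

On the open substack $X\setminus B$ the maximal locus of $\inv$ is $Z$. Its standard blowup is trivial away from $Z$, so it glues with the identity of $X\setminus Z$ to a weighted blowup $X_1\to X$. This morphism is proper and birational, and is an isomorphism over $X^\nc$.

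\emph{The process stops.} Every point of $X_1\setminus X_1^\nc$ lies over $X\setminus B$, and so has invariant less than $K$. The invariants lie in a well-ordered set, so repeating the step leads to a stack $X'=X_r$ with $X_r=X_r^\nc$.

\emph{The result is functorial.} Let $g\colon V\to X$ be smooth, with $V$ of pure dimension. Both $\inv$ and the normal crossings locus commute with $g$. If $g^{-1}(Z)$ is nonempty, the data attached to $V$ are $K$, $g^{-1}(Z)$ and $g^{-1}(B)$, so $V_1=V\times_XX_1$. If it is empty, then $V\times_XX_1=V$. By induction, the sequence for $X$ pulls back to the sequence for $V$ with some identity maps inserted. Hence $V'=V\times_XX'$.
\end{proof}

\subsection{Normal crossings in a level set}\label{Sec:closed}
It remains to see that the invariant records the two numbers which appear in Proposition \ref{Prop:limit}.

\begin{lemma}\label{Lem:inv}
Let $p$ be a closed point of an embedded variety $X\subset Y$ over $\overline F$. Let $k$ and $\tau$ be the order and the number $\tau(I)$ of the ideal $I$ of $X$ in $\widehat\cO_{Y,p}$. Then $\inv(p)$ begins with exactly $\tau$ entries equal to $k$.
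\end{lemma}

\begin{proof}
Write $\inv(p)=(a_1,\ldots,a_n)$. There are parameters in which the degree-$k$ parts of the elements of $I$ involve only $x_1,\ldots,x_\tau$. They show that $(k,\ldots,k,k+1,\ldots,k+1)$, with $\tau$ entries $k$, is admissible. By maximality, all $a_i\geq k$ and at most $\tau$ of them equal $k$.

Now take parameters in which $\inv(p)$ is admissible. As all $a_i\geq k$, a monomial of degree $k$ which satisfies \eqref{Eq:adm} involves only variables with $a_i=k$. So there are at least $\tau$ such variables.
\end{proof}

In particular, the number of entries of $\inv(p)$ equal to $1$ is $n-\dim T_pX$. Thus the embedding dimension of $X$ is constant on the closed points of a level set.

\begin{proof}[Proof of Proposition \ref{Prop:closed}]
We may assume that $X$ is a variety and $F=\overline F$. The sets in question are locally closed, so it suffices to consider closed points. Let $w\in W_K$ lie in the closure of $W_K\cap X^\nc$. For some $k\leq d+1$, it lies in the closure of the set $S$ of $\nc(k)$-points of $W_K$.

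The embedding dimension is at most $d+1$ on $S$, hence also at $w$. After shrinking around $w$, we may therefore write $X$ as a hypersurface $V(f)$ in a smooth variety. By Section \ref{Sec:intrinsic}, the invariant for this embedding is still constant on $S\cup\{w\}$. By Lemma \ref{Lem:inv}, so are the order of $f_p$ and the number $\tau(f_p)$. Both equal $k$ on $S$, hence at $w$. Proposition \ref{Prop:limit} now shows that $w$ is an $\nc(k)$-point.
\end{proof}

This completes the proof of Theorem \ref{Th:main}.

\subsubsection{What else the argument gives}
If $X$ is embedded in a smooth $Y$, each step above is induced by a weighted blowup of the ambient stack, which stays smooth. The limit point $w$ has the same $k$ as the points of $S$, so one may replace $X^\nc$ throughout by the locus of normal crossings with at most a given number of branches, as in \cite{BBB}.

Proposition \ref{Prop:limit} also holds for the non-reduced singularities $x_1^{m_1}\cdots x_k^{m_k}$ of \cite{Wlo}. One assumes that $f_w$ has order $\sum m_i$ and $\tau(f_w)=k$, and uses the closed set of forms $\prod\ell_i^{m_i}$. We do not address the further results of \cite{BB,Wlo,AT} on exceptional divisors and coarse moduli spaces.

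\section{One arc in characteristic 2}\label{Sec:two}

\subsection{Pinch points}
Let $F$ be algebraically closed of characteristic $2$. A pinch point $p$ of a surface $X$ is obtained by gluing a smooth curve $\widetilde C$ on the normalization to itself, by an involution with a fixed point over $p$. We need only the following consequences. The image $C\subset X$ of $\widetilde C$ is a smooth curve whose general point is $\nc(2)$, and $\widetilde C\to C$ is a separable double cover ramified over $p$.

Write $\widehat\cO_{C,p}=F[[z]]$, put $O_m=F[[z^{1/m}]]$, and let $E_m$ be the fraction field of $O_m$. We obtain an arc $\Spec O_1\to X$ whose generic point lies in $X^\nc$. The fiber of the normalization over that generic point is $\Spec L$, where $L/E_1$ is a separable quadratic field extension.

\subsection{Roots do not separate the branches}
As in \cite{AT}, the obstruction is Koll\'ar's monodromy. In place of the structure theory of tame stacks we use an elementary case of the valuative criterion of \cite{BV}, which we prove directly.

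\begin{proof}[Proof of Theorem \ref{Th:two}]
Suppose that $X'\to X$ is such a resolution. The generic point of the arc lifts to $X'$.

\emph{The lift extends to $\Spec O_m\to X'$ for some $m$.} We treat one blowup at a time. Pulled back to an arc $\Spec O_m$, the blowup is given by a graded $O_m$-algebra with finitely many generators, of degrees $e_i>0$. The lift of the generic point assigns to them values $b_i\in E_m$, not all zero, defined up to the action of $\GG_m$. Let $r=\min_i v(b_i)/e_i$, where $v$ is the valuation with $v(z)=1$. Replace $m$ by a multiple so that $z^r\in E_m$. The rescaled values $z^{-re_i}b_i$ lie in $O_m$, and one of them is a unit. They define the extension.

\emph{The branches split over $E_m$.} Since $X'$ is normal crossings, its normalization is finite and unramified over it. The ring $O_m$ is strictly henselian, so the pullback of the normalization to $\Spec O_m$ is a disjoint union of closed subschemes of $\Spec O_m$. Its generic fiber is $\Spec(L\otimes_{E_1}E_m)$, so $L$ embeds in $E_m$ over $E_1$. This is impossible, because the separable degree of $E_m/E_1$ is the odd part of $m$.
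\end{proof}

\end{document}
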